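\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=460pt,height=650pt]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathfrak{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\kkk}{\mathtt{k}}
\newcommand{\hhh}{\mathtt{h}}
\newcommand{\www}{\mathtt{w}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bt}{\mathbf{t}}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the shrinking target theorem\\ for generic self-affine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
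  B\'ar\'any and Troscheit determined the Hausdorff dimension of cylindrical shrinking target sets
  in generic self-affine sets, for arbitrary targets, under a quasi-multiplicativity condition on
  the linear parts. In this article we give a short and elementary proof of their theorem, including
  its assertion on Lebesgue measure. A single inequality for partition sums replaces the block
  construction and the long energy estimate of the original argument. We also show by an example
  that the companion formula for recurrence sets does not hold as stated.
\end{abstract}

\section{Introduction}

Given a map $T\colon X\to X$ and a sequence of targets $B_k\subseteq X$, the shrinking target
problem asks how large the set
\[
  \{x\in X: T^k(x)\in B_k\text{ for infinitely many }k\in\N\}
\]
is. Its dimension theory began with the work of Hill and Velani \cite{HV} on Julia sets, and we
refer to \cite{HHL} for a recent survey. For self-affine systems it is customary to fix the linear
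parts of the maps and to ask for the answer for almost all translations. This point of view is due
to Falconer \cite{Falconer}, and was developed by Solomyak \cite{Solomyak} and by Jordan, Pollicott
and Simon \cite{JPS}.

In this setting, Koivusalo and Ram\'irez \cite{KR} found the dimension for cylinders shrinking to a
fixed centre. They assumed that the singular value function is multiplicative up to a constant and
that its exponential rate along the targets exists. B\'ar\'any and Troscheit \cite{BT} allowed
arbitrary target cylinders, and required multiplicativity only after a suitable buffer word of fixed
length has been inserted. Their proof builds a Cantor set out of long blocks separated by buffers,
each buffer depending on everything before it. The hitting times and the targets are then fitted to
the block length, and the accumulated losses are tracked through an energy estimate. Koivusalo, Liao,
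Morris and Rams \cite{KLMR} developed the block method further to treat completely reducible systems
and path-dependent target sizes. Their targets have a fixed centre, typical for an ergodic measure,
so neither theorem contains the other.

We prove the main theorem of \cite{BT} without blocks. The point is that the buffers never have to
be chosen in the construction. We allow every word between two consecutive hits and weight it by the
singular value function of the entire word up to the end of the next target. Buffers are then needed
only to bound the normalising sum from below, and three of them suffice however long the gap is.

The closest earlier argument is that of \cite{KR}. From it we take the Cantor set of sequences that
hit the targets at prescribed times, the use of singular value weights, and the aim of bounding the
mass of each cylinder by its singular value function, which goes back to \cite{Falconer}. In
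\cite{KR} the weights are normalised globally and the normalising sum is factorised at an arbitrary
position, using the stronger hypothesis. We normalise separately inside each cylinder of the previous
stage and use Lemma~\ref{lem:sum} instead. Summing over buffer words is a familiar device in the
study of matrix pressure and Gibbs measures, see Feng \cite{Feng} and, for buffers of fixed length,
Mohammadpour and Park \cite[Section~4.1]{MP}. The covering and transversality arguments are classical
and are included for completeness.

\section{Results}

\subsection{Self-affine sets and symbolic space}

Fix $N\geq2$ and a tuple $\bA=(A_1,\dots,A_N)$ of invertible $d\times d$ matrices with
$\gamma:=\max_i\|A_i\|<1$. For $\bt=(t_1,\dots,t_N)\in\R^{dN}$, let $\Lambda_{\bt}$ be the attractor
of the maps $f_i(x)=A_ix+t_i$.

We write $\Sigma_n$, $\Sigma_*$ and $\Sigma$ for the sets of words over $\{1,\dots,N\}$ of length
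$n\geq0$, of finite length and of infinite length. The length of $\iii$ is $|\iii|$, its first $n$
letters form the word $\iii|_n$, and $[\iii]\subseteq\Sigma$ is the cylinder of sequences beginning
with $\iii$. The longest common prefix of $\iii$ and $\jjj$ is $\iii\wedge\jjj$, and $\sigma$ is the
left shift. For $\iii\in\Sigma_n$ put $A_{\iii}=A_{i_1}\cdots A_{i_n}$, the empty product being the
identity. The attractor is the image of $\Sigma$ under
\[
  \pi_{\bt}(\iii)=\sum_{n=0}^\infty A_{\iii|_n}t_{i_{n+1}}.
\]

Let $\alpha_1(A)\geq\dots\geq\alpha_d(A)$ be the singular values of $A$. The singular value function
of a word $\iii\in\Sigma_*$ is
\[
  \phi^s(\iii)=\begin{cases}
    \alpha_1(A_{\iii})\cdots\alpha_{\lfloor s\rfloor}(A_{\iii})\,
    \alpha_{\lfloor s\rfloor+1}(A_{\iii})^{s-\lfloor s\rfloor}&\text{if }0\leq s<d,\\
    |\det A_{\iii}|^{s/d}&\text{if }s\geq d.
  \end{cases}
\]
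It takes values in $(0,1]$ and is submultiplicative, that is,
$\phi^s(\iii\jjj)\leq\phi^s(\iii)\phi^s(\jjj)$, see \cite[Lemma~2.1]{Falconer}. The partition sums
and the pressure are
\[
  Z_n(s)=\sum_{\iii\in\Sigma_n}\phi^s(\iii)\qquad\text{and}\qquad
  P(s)=\lim_{n\to\infty}\frac1n\log Z_n(s).
\]
The following hypothesis is \cite[Condition~2.1]{BT}.

\begin{condition}\label{cond}
  For each $s>0$ there are $C>0$ and $K\in\N$ with the following property: any two words
  $\iii,\jjj\in\Sigma_*$ admit a buffer $\kkk\in\Sigma_K$ such that
  \[
    \phi^s(\iii\kkk\jjj)\geq C\phi^s(\iii)\phi^s(\jjj).
  \]
\end{condition}

Submultiplicativity forces $C\leq1$. It does not matter whether $\iii$ and $\jjj$ are allowed to be
empty, since attaching $K$ letters to either end of a word changes $\phi^s$ by a bounded factor.

\subsection{Shrinking targets}

For an arbitrary sequence $(\lambda_k)_{k\in\N}$ of finite words, let
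\[
  \cR=\{\iii\in\Sigma:\sigma^k\iii\in[\lambda_k]\text{ for infinitely many }k\in\N\}
  \qquad\text{and}\qquad R_{\bt}=\pi_{\bt}(\cR).
\]
As in \cite{BT}, set
\[
  \alpha(s)=\liminf_{k\to\infty}\frac{-1}{k}\log\phi^s(\lambda_k)\in[0,\infty]
  \qquad\text{and}\qquad s_0=\inf\{s>0:P(s)\leq\alpha(s)\}.
\]
We denote $d$-dimensional Lebesgue measure by $\cL_d$.

\begin{theorem}[B\'ar\'any and Troscheit {\cite[Theorem~2.2]{BT}}]\label{thm:main}
  If $\bA$ satisfies Condition~\ref{cond} and $\gamma<1/2$, then
  \[
    \dim_H R_{\bt}=\min\{d,s_0\}\quad\text{for Lebesgue-almost every }\bt.
  \]
  If in addition $s_0>d$, then $\cL_d(R_{\bt})>0$ for Lebesgue-almost every $\bt$. The upper bound on
  the dimension holds for every $\bt$.
\end{theorem}

\subsection{Recurrence sets}

The article \cite{BT} also considers, for $\psi\colon\N\to\N$ with $\beta=\liminf_k\psi(k)/k<1$, the
set
\[
  S_{\bt}(\psi)=\pi_{\bt}\{\iii\in\Sigma:\sigma^k\iii\in[\iii|_{\psi(k)}]
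  \text{ for infinitely many }k\in\N\}.
\]
Under the same hypotheses on $\bA$, \cite[Theorem~2.4]{BT} asserts that
$\dim_HS_{\bt}(\psi)=\min\{d,r_0\}$ for almost every $\bt$, where
\begin{equation}\label{eq:r0}
  (1-\beta)P(r_0)=\beta P_2(r_0),\qquad
  P_2(s)=\lim_{n\to\infty}\frac{-1}{n}\log\sum_{\iii\in\Sigma_n}\phi^s(\iii)^2.
\end{equation}
We do not reprove this second statement, because it fails already for similarities of the line,
where Condition~\ref{cond} is automatic. This has no bearing on Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:example}
  Let $d=1$, $N=2$, $0<A_1<A_2<1/2$ and $\psi(k)=\lceil\beta k\rceil$. If $\beta>0$ is small enough,
  then $\dim_HS_{\bt}(\psi)<r_0<1$ for every $\bt$.
\end{proposition}

\paragraph{Structure.}
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. We collect the properties of the
pressure in Section~\ref{sec:basics} and give the covering argument in Section~\ref{sec:upper}. The
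new part of the proof is the construction of a measure on $\cR$ in Section~\ref{sec:measure}, and
the lower bound is deduced from it in Section~\ref{sec:lower}. Section~\ref{sec:rec} contains the
proof of Proposition~\ref{prop:example}.

\section{Dimension of shrinking targets}\label{sec:main}

\subsection{Basic properties of the pressure}\label{sec:basics}

Submultiplicativity and Fekete's lemma give, for all $m,n\geq0$,
\begin{equation}\label{eq:Z}
  Z_{m+n}(s)\leq Z_m(s)Z_n(s)\qquad\text{and}\qquad e^{nP(s)}\leq Z_n(s)\leq N^n.
\end{equation}
The function $s\mapsto\log\phi^s(\iii)$ is continuous and piecewise linear, with slopes at most
$\log\|A_{\iii}\|$. Hence
\begin{equation}\label{eq:ratio}
  \phi^s(\iii)\leq\gamma^{(s-q)|\iii|}\phi^q(\iii)\qquad\text{for }0\leq q\leq s.
\end{equation}
So $\alpha$ is non-decreasing, while $P$, which is finite by invertibility, decreases strictly to
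$-\infty$. Therefore $s_0<\infty$, and by its definition
\begin{equation}\label{eq:sign}
  P(s)>\alpha(s)\geq0\quad\text{if }0<s<s_0,\qquad\qquad P(s)<\alpha(s)\quad\text{if }s>s_0.
\end{equation}

\subsection{Upper bound to Theorem~\ref{thm:main}}\label{sec:upper}

We use the cover from \cite{Falconer}. We may assume that $s_0<d$. Fix $\bt$ and $s\in(s_0,d)$, put
$m=\lceil s\rceil$, and enclose $\Lambda_{\bt}$ in a ball of diameter $L$. For $\www\in\Sigma_*$, the
set $\pi_{\bt}[\www]$ lies in a box with sides $L\alpha_1(A_{\www}),\dots,L\alpha_d(A_{\www})$. It is
therefore covered by at most
\[
  \prod_{j<m}\frac{2\alpha_j(A_{\www})}{\alpha_m(A_{\www})}
  \leq\frac{2^d\phi^s(\www)}{\alpha_m(A_{\www})^s}
\]
cubes of side $L\alpha_m(A_{\www})\leq L\gamma^{|\www|}$. For each $k_0$, the sets
$\pi_{\bt}[\iii\lambda_k]$ with $k\geq k_0$ and $\iii\in\Sigma_k$ cover $R_{\bt}$. Thus
\[
  \mathcal{H}^s(R_{\bt})\leq2^d(L\sqrt d)^s\lim_{k_0\to\infty}\sum_{k\geq k_0}Z_k(s)\phi^s(\lambda_k).
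\]
Since $P(s)<\alpha(s)$, the series converges by the root test and the limit is zero. Letting
$s\searrow s_0$ gives $\dim_HR_{\bt}\leq s_0$.\qed

\subsection{A measure on the shrinking target set}\label{sec:measure}

Throughout this subsection we fix $0<s<s_0$ and abbreviate $\phi=\phi^s$ and $Z_n=Z_n(s)$. By
\eqref{eq:Z} and \eqref{eq:sign} we have $Z_n\geq1$ for all $n\geq0$. Let $C$ and $K$ be given by
Condition~\ref{cond}, and put $c=C^3N^{-3K}\leq1$. The next lemma is the only place where the
condition is used.

\begin{lemma}\label{lem:sum}
  For all $n\geq3K$, $0\leq m\leq n$ and $\iii,\jjj\in\Sigma_*$,
  \[
    \sum_{\hhh\in\Sigma_n}\phi(\iii\hhh\jjj)\geq c\,\phi(\iii)\,Z_m\,\phi(\jjj).
  \]
\end{lemma}

\begin{proof}
  Put $a=\min\{m,n-3K\}$ and $b=n-3K-a$. Given $\hhh_1\in\Sigma_a$ and $\hhh_2\in\Sigma_b$, apply
  Condition~\ref{cond} three times, from left to right, to find $\kkk_1,\kkk_2,\kkk_3\in\Sigma_K$ with
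  \[
    \phi(\iii\,\kkk_1\hhh_1\kkk_2\hhh_2\kkk_3\,\jjj)\geq C^3\phi(\iii)\phi(\hhh_1)\phi(\hhh_2)\phi(\jjj).
  \]
  The word $\kkk_1\hhh_1\kkk_2\hhh_2\kkk_3$ has length $n$ and determines $\hhh_1$ and $\hhh_2$. So
  the sum in the statement is at least $C^3\phi(\iii)Z_aZ_b\phi(\jjj)$. Finally $Z_b\geq1$, and
  $Z_a\geq N^{-3K}Z_m$ by \eqref{eq:Z}, because $0\leq m-a\leq3K$.
\end{proof}

\begin{proposition}\label{prop:measure}
  There is a Borel probability measure $\mu$, supported on a compact subset of $\cR$, such that
  $\mu[\www]\leq c^{-1}\phi(\www)$ for every $\www\in\Sigma_*$.
\end{proposition}

\begin{proof}
  We define by induction sets of words $\cK_p\subseteq\Sigma_{\ell_p}$, and masses satisfying
  \begin{equation}\label{eq:ind}
    \mu[\iii]\leq\phi(\iii)\qquad\text{for all }\iii\in\cK_p.
  \end{equation}
  Let $\cK_0$ consist of the empty word, with mass $1$. Suppose that stage $p$ has been defined. Since
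  $P(s)>\alpha(s)$, the sequence $e^{kP(s)}\phi(\lambda_k)$ is unbounded. By \eqref{eq:Z} we can
  therefore choose $k>\ell_p+3K$ such that $n=k-\ell_p$ satisfies
  \begin{equation}\label{eq:choice}
    c\,Z_n\,\phi(\lambda_k)\geq1.
  \end{equation}
  Let $\cK_{p+1}=\{\iii\hhh\lambda_k:\iii\in\cK_p,\ \hhh\in\Sigma_n\}$, and divide the mass of each
  $\iii\in\cK_p$ among its extensions by the rule
  \[
    \mu[\iii\hhh\lambda_k]=\mu[\iii]\,
    \frac{\phi(\iii\hhh\lambda_k)}{\sum_{\hhh'\in\Sigma_n}\phi(\iii\hhh'\lambda_k)}.
  \]
  By \eqref{eq:ind} and Lemma~\ref{lem:sum},
  \begin{equation}\label{eq:key}
    \mu[\jjj]\leq\frac{\phi(\jjj)}{c\,Z_m\,\phi(\lambda_k)}
    \qquad\text{for all }\jjj\in\cK_{p+1}\text{ and }0\leq m\leq n.
  \end{equation}
  Taking $m=n$ and using \eqref{eq:choice}, we obtain \eqref{eq:ind} at stage $p+1$.

  The masses are consistent and $\ell_p\to\infty$, so they define a Borel probability measure $\mu$
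  on the compact set $\bigcap_p\bigcup_{\iii\in\cK_p}[\iii]$. This set lies in $\cR$, since the chosen
  times $k$ increase strictly and each of its points hits the target at all of them.

  Now let $\www$ be a word with $\mu[\www]>0$. Choose $p$ with $\ell_p\leq|\www|\leq\ell_{p+1}$, and
  let $k$ and $n$ be as above. If $|\www|\geq k$, then exactly one $\jjj\in\cK_{p+1}$ begins with
  $\www$, and so
  \[
    \mu[\www]=\mu[\jjj]\leq\phi(\jjj)\leq\phi(\www).
  \]
  If $|\www|<k$, put $m=k-|\www|\leq n$. The words of $\cK_{p+1}$ beginning with $\www$ are the words
  $\www\hhh\lambda_k$ with $\hhh\in\Sigma_m$. By \eqref{eq:key} and submultiplicativity,
  \[
    \mu[\www]\leq\sum_{\hhh\in\Sigma_m}
    \frac{\phi(\www)\phi(\hhh)\phi(\lambda_k)}{c\,Z_m\,\phi(\lambda_k)}=\frac{\phi(\www)}{c}.\qedhere
  \]
\end{proof}

\subsection{Lower bound to Theorem~\ref{thm:main}}\label{sec:lower}

It remains to project $\mu$, and here we follow \cite{Falconer,Solomyak,JPS}. The next lemma is their
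transversality estimate. For $\rho>0$ let $Q_\rho=\{\bt\in\R^{dN}:|t_i|\leq\rho\text{ for all }i\}$.

\begin{lemma}\label{lem:trans}
  Let $\gamma<1/2$ and $\rho>0$. There is $D>0$ such that for all distinct $\iii,\jjj\in\Sigma$, all
  $r>0$ and all $0<q\leq d$,
  \[
    \cL_{dN}\{\bt\in Q_\rho:|\pi_{\bt}(\iii)-\pi_{\bt}(\jjj)|\leq r\}
    \leq\frac{D\,r^q}{\phi^q(\iii\wedge\jjj)}.
  \]
\end{lemma}

\begin{proof}
  Let $\www=\iii\wedge\jjj$, and let $a\neq b$ be the letters that follow $\www$ in $\iii$ and in
  $\jjj$. Substitute $t_a=y+x$ and $t_b=y-x$, and fix $y$ and the remaining translations. By the
  series for $\pi_{\bt}$,
  \[
    \pi_{\bt}(\iii)-\pi_{\bt}(\jjj)=A_{\www}(2I+E)x+z,
  \]
  where $z$ does not depend on $x$, and $E$ is a matrix with $\|E\|\leq2\sum_{n\geq1}\gamma^n$. The
  last quantity equals $2-\delta$ with $\delta>0$, because $\gamma<1/2$. Hence
  $\alpha_j(A_{\www}(2I+E))\geq\delta\alpha_j(A_{\www})$ for all $j$. By the singular value
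  decomposition, the points $x$ with $|x|\leq\rho$ and $|A_{\www}(2I+E)x+z|\leq r$ lie in a box with
  sides $2\min\{\rho,r/(\delta\alpha_j(A_{\www}))\}$. Its volume is at most
  $(2\max\{\rho,1/\delta\})^d$ times
  \[
    \prod_{j=1}^d\min\Big\{1,\frac{r}{\alpha_j(A_{\www})}\Big\}\leq\frac{r^q}{\phi^q(\www)},
  \]
  where we used $\min\{1,\xi\}\leq\xi^\theta$ for $\xi>0$ and $0\leq\theta\leq1$. The substitution has
  constant Jacobian, and $y$ and the remaining translations have norm at most $\rho$. Integrating over
  them proves the lemma.
\end{proof}

We use two standard facts about a Borel probability measure $\nu$ supported on a compact set
$F\subset\R^d$. First, if $\iint|x-y|^{-u}\,d\nu(x)\,d\nu(y)<\infty$, then $\dim_HF\geq u$, see
\cite[Chapter~8]{Mattila}. Second, if $\liminf_{r\to0}r^{-d}\nu(B(x,r))<\infty$ for $\nu$-almost every
$x$, where $B(x,r)$ is the closed ball, then $\nu\ll\cL_d$, see \cite[Theorem~2.12]{Mattila}.

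\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Section~\ref{sec:upper} we may assume that $s_0>0$. Let $0<q<s<s_0$ with $q\leq d$, and let $\mu$
  be the measure given by Proposition~\ref{prop:measure} for the exponent $s$. The cylinder bound
  shows that $\mu$ has no atoms, and together with \eqref{eq:ratio} it gives
  \[
    \iint\frac{d\mu(\iii)\,d\mu(\jjj)}{\phi^q(\iii\wedge\jjj)}
    \leq\sum_{n=0}^\infty\sum_{\www\in\Sigma_n}\frac{\mu[\www]^2}{\phi^q(\www)}
    \leq\frac1c\sum_{n=0}^\infty\gamma^{(s-q)n}=:M<\infty.
  \]
  The measure $\nu_{\bt}=(\pi_{\bt})_*\mu$ is supported on a compact subset of $R_{\bt}$. Put
  $G_{\bt}(r)=\int\nu_{\bt}(B(x,r))\,d\nu_{\bt}(x)$. For every $\rho>0$, Fubini's theorem and
  Lemma~\ref{lem:trans} yield
  \begin{equation}\label{eq:G}
    \int_{Q_\rho}G_{\bt}(r)\,d\bt\leq DMr^q\qquad\text{for all }r>0.
  \end{equation}

  For $0<u<q$ we have
  \[
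    \iint\frac{d\nu_{\bt}(x)\,d\nu_{\bt}(y)}{|x-y|^u}
    =u\int_0^\infty\frac{G_{\bt}(r)}{r^{u+1}}\,dr\leq1+u\int_0^1\frac{G_{\bt}(r)}{r^{u+1}}\,dr.
  \]
  By \eqref{eq:G} the right-hand side is integrable over every $Q_\rho$, so $\dim_HR_{\bt}\geq u$ for
  almost every $\bt$. Letting $u$ and $q$ increase to $\min\{d,s_0\}$ along sequences proves the
  dimension formula.

  If $s_0>d$, we may take $q=d$. Then \eqref{eq:G} and Fatou's lemma give
  \[
    \int_{Q_\rho}\int\liminf_{r\to0}\frac{\nu_{\bt}(B(x,r))}{r^d}\,d\nu_{\bt}(x)\,d\bt\leq DM
  \]
  for every $\rho$. Thus $\nu_{\bt}\ll\cL_d$, and so $\cL_d(R_{\bt})>0$, for almost every $\bt$.
\end{proof}

\section{Pointwise recurrent sets}\label{sec:rec}

Equation \eqref{eq:r0} arises from covering by cylinders that end after the repeated prefix. For some
prefixes it is cheaper to stop at the end of their first occurrence, and this lowers the dimension.

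\begin{proof}[Proof of Proposition~\ref{prop:example}]
  Here $\phi^s$ is multiplicative, $P(s)=\log(A_1^s+A_2^s)$ and $P_2(s)=-P(2s)$. The function $P$ is
  strictly decreasing and strictly convex, and vanishes at some $s_*\in(0,1)$. Equation \eqref{eq:r0}
  reads $(1-\beta)P(r_0)+\beta P(2r_0)=0$. Hence $s_*/2<r_0<s_*$, and $r_0\to s_*$ as $\beta\to0$. Put
  \[
    g(s)=\beta P(3s/2)+\tfrac12(1-\beta)P(s).
  \]
  As $\beta\to0$ we have
  \[
    \frac{g(r_0)}{\beta}=P(3r_0/2)-\frac{P(2r_0)}{2}
    \longrightarrow P(3s_*/2)-\frac{P(s_*)+P(2s_*)}{2},
  \]
  and the limit is negative by strict convexity. So for every small enough $\beta$ there is
  $s\in(0,r_0)$ with $g(s)<0$.

  Let $k\geq1$ and $m=\psi(k)\leq k$. A sequence that returns at time $k$ begins with $\iii\jjj\iii$
  for some $\iii\in\Sigma_m$ and $\jjj\in\Sigma_{k-m}$. Call $\phi^s(\www)$ the cost of the cylinder
  $[\www]$. For a given $\iii$, these sequences can be covered by $[\iii]$, at cost $\phi^s(\iii)$, or
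  by all the cylinders $[\iii\jjj\iii]$, at total cost $\phi^s(\iii)^2e^{(k-m)P(s)}$. Choose the cheaper
  cover for each $\iii$. The smaller of two positive numbers is at most their geometric mean, so the
  total cost at time $k$ is at most
  \[
    \sum_{\iii\in\Sigma_m}\phi^s(\iii)^{3/2}e^{(k-m)P(s)/2}
    =e^{mP(3s/2)+(k-m)P(s)/2}=O\big(e^{kg(s)}\big).
  \]
  This is summable in $k$. The words used at time $k$ have length at least $\beta k$, and
  $(\operatorname{diam}\pi_{\bt}[\www])^s=(\operatorname{diam}\Lambda_{\bt})^s\phi^s(\www)$. Therefore
  $\mathcal{H}^s(S_{\bt}(\psi))=0$, and $\dim_HS_{\bt}(\psi)\leq s<r_0$ for every $\bt$.
\end{proof}

\end{document}
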